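\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Corr}{\mathrm{Corr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
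\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\id}{id}

\title[Specialization and mixed Hodge numbers]{Specialization of Fourier--Mukai partners and the Hodge numbers invariance conjecture for smoothable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the cohomology of singular Fourier--Mukai partners that occur in derived equivalent families with smooth total spaces. In dimension at most three their mixed Hodge structures are isomorphic, whatever the singularities. In every dimension, the difference of their mixed Hodge numbers is constant in the family, provided the singular loci have dimension at most two or one of the families is a universal very ample complete intersection. For these varieties the singular Hodge numbers invariance conjecture therefore reduces to the smooth one, and holds in dimension four and for Calabi--Yau fivefolds.

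We also show that a given singular partner deforms together with the equivalence when it has no bivector fields and $H^2(\cO)=0$. The results apply to all singular Pfaffian--Grassmannian partners. They also give the smooth conjecture, in any dimension, for partners with semiample canonical class whose Iitaka fibrations have fibers of dimension at most three.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Two projective varieties are Fourier--Mukai partners if their categories of perfect complexes are equivalent. Partners have the same topological K-theory, and hence the same even and odd rational cohomology. An equivalence mixes cohomological degrees, however, and it is not clear that the individual cohomology groups should agree.

For smooth projective complex varieties, a conjecture going back to Kontsevich \cite{Kon95} says that partners have equal Hodge numbers. It was proved for threefolds in \cite{PS11}, for fourfolds in \cite{Abu17,Ant26}, and for fivefolds with trivial canonical bundle in \cite{Abu26a}; see also \cite{Abu26b}. Konovalov \cite{Kon26} asked the same question for singular varieties and the mixed Hodge numbers
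\[
h^{a,b}_n(X)=\dim_\bbC\Gr_F^a\Gr^W_{a+b}H^n(X,\bbC).
\]
He answered it for normal surfaces, for threefolds with rational singularities and equal irregularity, and for rational homology fourfolds with equal $h^{0,1}$ and $h^{0,2}$. These hypotheses leave few enough unknown numbers to be solved for.

We restrict the deformations of $X$ instead. A \emph{regular family} is a flat projective morphism with connected fibers between smooth connected quasi-projective varieties. We call $X$ \emph{regularly smoothable} if it is a fiber of a regular family. For example, every connected reduced zero scheme of a regular section of a globally generated vector bundle on a smooth projective variety is regularly smoothable. Such a variety may be reducible, non-normal, or not Du Bois.

Our main result on individual varieties is the following (Subsection~\ref{secmainproof}).

\begin{theorem}\label{thmmain}
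Let $X$ be a regularly smoothable variety of dimension $d$, and let $Y$ be a projective Fourier--Mukai partner of $X$ such that
\begin{equation}\label{eqrigid}
H^2(Y,\cO_Y)=0,\qquad \Hom(\Omega^2_Y,\cO_Y)=0.
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(a)] $d\le3$;
\item[(b)] the singular loci of $X$ and $Y$ have dimension at most two;
\item[(c)] $X$ is the zero scheme of a regular section of an ample globally generated vector bundle on a smooth projective variety.
\end{enumerate}
Then $X$ and $Y$ have projective smoothings $X_t$ and $Y_t$ which are Fourier--Mukai partners, and
\[
h^{a,b}_n(X)-h^{a,b}_n(Y)=h^{a,b}_n(X_t)-h^{a,b}_n(Y_t)\qquad\text{for all }n,a,b.
\]
Moreover:
\begin{enumerate}
\item if $d\le4$, then $H^n(X,\bbQ)\simeq H^n(Y,\bbQ)$ as mixed Hodge structures for every $n$;
\item if $d=5$, $\omega_X\simeq\cO_X$ and $H^1(X,\cO_X)=0$, then $X$ and $Y$ have the same mixed Hodge numbers.
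\end{enumerate}
\end{theorem}

Cases (a) and (c) put no further condition on the singularities, and cases (b) and (c) put none on the dimension. Condition \eqref{eqrigid} is used only to deform $Y$ along with $X$. It is not needed when a family of equivalences is already given, as it is in homological projective duality.

\medskip

To state the result for families, let $f:\cX\to S$ be a regular family with fibers $X_s$. The \emph{contact locus} of a nonzero covector $\xi\in T_s^*S$ is
\[
C_f(\xi)=\{x\in X_s:\ \xi\circ df_x=0\}.
\]
It is contained in the singular locus of $X_s$. Let $c(f)$ be the largest dimension of a contact locus, with $c(f)=-1$ if all are empty. For a universal complete intersection of very ample divisors one has $c(f)\le0$, however singular the fibers are.

\begin{theorem}\label{thmspecialization}
Let $f:\cX\to S$ and $g:\cY\to S$ be regular families of relative dimension $d$ with an $S$-linear equivalence $\Perf(\cX)\simeq\Perf(\cY)$. Assume that $c(f)\le0$, or that $c(f)\le2$ and $c(g)\le2$.
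\begin{enumerate}
\item In the derived category of mixed Hodge modules on $S$,
\[
f_*\bbQ^H_{\cX}\simeq K\oplus U,\qquad g_*\bbQ^H_{\cY}\simeq K\oplus V,
\]
where $U$ and $V$ are direct sums of shifted variations of Hodge structure defined on all of $S$. In particular, $h^{a,b}_n(X_s)-h^{a,b}_n(Y_s)$ does not depend on $s\in S$.
\item If $d\le4$, then $f_*\bbQ^H_{\cX}\simeq g_*\bbQ^H_{\cY}$.
\end{enumerate}
\end{theorem}

For fibers of dimension at most three, we need neither flatness, nor a smooth base, nor a bound on contact loci.

\begin{theorem}\label{thmthree}
Let $f:\cX\to S$ and $g:\cY\to S$ be surjective projective morphisms of quasi-projective varieties, with connected general fibers and with all fibers of dimension at most three. Suppose that $\cX$ and $\cY$ are smooth, connected and of the same dimension, and that there is an equivalence $\Perf(\cX)\simeq\Perf(\cY)$ whose kernel is supported on $\cX\times_S\cY$. Then $f_*\bbQ^H_{\cX}\simeq g_*\bbQ^H_{\cY}$. Consequently, for every variety $B$ over $S$ and every $n$, there is an isomorphism of mixed Hodge structures
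\[
H^n(\cX\times_SB,\bbQ)\simeq H^n(\cY\times_SB,\bbQ).
\]
\end{theorem}

Taking $B$ to be a point, we find that all of Kuznetsov's Pfaffian--Grassmannian partners have isomorphic mixed Hodge structures (Corollary~\ref{corPfaffian}). In \cite{Kon26} their mixed Hodge numbers were compared under the assumption of rational singularities. Taking $B=S$ gives the smooth conjecture for varieties of any dimension whose Iitaka fibrations are morphisms with fibers of dimension at most three (Corollary~\ref{corIitaka}).

We do not prove the smooth conjecture in general, and we do not treat arbitrary singular partners. Subsection~\ref{seclimits} explains where the method stops.

\medskip

We now describe the argument. By the decomposition theorem, $f_*\bbQ^H$ is a direct sum of Lefschetz strings, each made of shifts and Tate twists of one simple Hodge module $M$. A relative equivalence preserves the total number of twists of $M$. It also preserves a quadratic form on their multiplicity space, whose signature is computed by the Hodge--Riemann relations. This gives two equations for each $M$ separately (Theorem~\ref{thmmultiplicities}), and they determine the strings of length at most three once the longer ones are known. A computation with vanishing cycles shows that a string has length at most $c(f)+1$ unless $M$ is a local system on all of $S$. So any discrepancy lies in local systems, where it is visible on a smooth fiber.

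The use of a signature comes from the fourfold argument reported by Antieau \cite{Ant26}. Abuaf \cite{Abu26a} refined it to individual Hochschild degrees, and Konovalov \cite{Kon26} extended it to rational homology manifolds. Theorem~\ref{thmmultiplicities} is a relative and isotypic version. We use the Mukai vector as a correspondence as in Orlov \cite{Orl05}, and over a base as in Maulik--Shen--Yin \cite{MSY23}. The microlocal bound is in the spirit of \cite{MS18}; for linear sections it is a form of Brylinski's theorem on the Radon transform \cite{Bry86}. Singular fibers were compared through the decomposition theorem in \cite{MSV21}, for compactified Jacobians. Deformations of equivalences between smooth varieties are studied in \cite{Tod09,Mor22,Rie24}, and our treatment of the singular case follows the viewpoint of \cite{LVdB05}.

\subsubsection*{Structure of the paper}

Section~2 recalls kernels over a base, the decomposition theorem, and relative correspondences. Section~3 proves the two identities for Lefschetz multiplicities. Section~4 deduces Theorems~\ref{thmspecialization} and~\ref{thmthree}. Section~5 deforms a singular Fourier--Mukai partner. Section~6 proves Theorem~\ref{thmmain} and discusses examples.

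\subsubsection*{Conventions}

We work over $\bbC$. A variety is a reduced separated scheme of finite type, possibly reducible. The categories $\QCoh$, $\Perf$ and $\Coh$ are the enhanced derived categories of quasi-coherent, perfect, and bounded coherent complexes. Pullbacks, pushforwards and tensor products are derived. A Hodge module is a pure polarizable algebraic Hodge module with rational coefficients. On underlying perverse sheaves we trivialize Tate twists by fixing $\sqrt{-1}$.

\section{Recollections}

This section collects the standard results we use. The first subsection concerns kernels over a base. The second recalls the decomposition theorem and defines Lefschetz multiplicities. The third describes how algebraic cycles act on direct images.

\subsection{Fourier--Mukai partners over a base}\label{seckernels}

Let $\cX$ and $\cY$ be flat and projective over a quasi-projective scheme $S$. Continuous $S$-linear functors $\QCoh(\cX)\to\QCoh(\cY)$ correspond to kernels in $\QCoh(\cX\times_S\cY)$, compatibly with composition and base change \cite{Toe07,BFN10}. In particular, an $S$-linear equivalence induces equivalences on all fibers, including the generic one.

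A kernel lies in $\Coh(\cX\times_S\cY)$ if and only if its functor sends $\Perf(\cX)$ to $\Coh(\cY)$ \cite[Theorem~1.1.3]{BNP17}. For affine $S$, the case $\cY=S$ says that for $F\in\QCoh(\cX)$
\begin{equation}\label{eqcohcriterion}
F\in\Coh(\cX)\iff\RHom(G,F)\in\Coh(S)\text{ for all }G\in\Perf(\cX).
\end{equation}

In Section~3 we use a weaker notion, which does not require flatness.

\begin{defi}\label{defpartners}
Let $f:\cX\to S$ and $g:\cY\to S$ be projective morphisms of quasi-projective varieties, with $\cX$ and $\cY$ smooth and connected of dimension $N$. We call $f$ and $g$ \emph{partners over $S$} if some $P\in\Perf(\cX\times\cY)$, set-theoretically supported on $\cX\times_S\cY$, defines an equivalence $\Perf(\cX)\to\Perf(\cY)$.
\end{defi}

Two regular families with an $S$-linear equivalence are partners over $S$. Their dimensions agree because their general fibers are smooth Fourier--Mukai partners.

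The support of $P$ is proper over both factors. By Grothendieck duality, the right and left adjoints of its functor have kernels
\begin{equation}\label{eqadjoints}
P_R=P^\vee\otimes\omega_{\cX}[N],\qquad P_L=P^\vee\otimes\omega_{\cY}[N],
\end{equation}
with the factors interchanged. Each of them is therefore a two-sided inverse of $P$ under convolution.

\subsection{The decomposition theorem and Lefschetz multiplicities}\label{secdecomposition}

Let $f:\cX\to S$ be projective, with $\cX$ smooth and connected of dimension $N$, and let $\ell$ be a relatively ample class. Put
\[
A_f^i={}^p\mathcal H^{N+i}(f_*\bbQ^H_\cX),\qquad
\Pi_f^k=\ker\bigl(\ell^{k+1}:A_f^{-k}\to A_f^{k+2}(k+1)\bigr)\quad(k\ge0).
\]
We use the following results of Saito \cite[Th\'eor\`eme~5.3.1]{Sai88}, \cite[Section~4]{Sai90}. The object $A_f^i$ is a semisimple Hodge module of weight $N+i$. Relative hard Lefschetz holds, and in $D^b\MHM(S)$
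\begin{equation}\label{eqdecomposition}
f_*\bbQ^H_\cX\simeq\bigoplus_{k\ge0}\bigoplus_{a=0}^k\Pi_f^k(-a)[k-2a-N].
\end{equation}
Let $\bbD_S$ be the Verdier dualizing complex. Cup product and trace give pairings of perverse sheaves
\[
\delta_f:A_f^{2i}\otimes A_f^{-2i}\to\bbD_S,
\]
for which $\ell$ is self-adjoint. The Lefschetz decomposition
\begin{equation}\label{eqmiddle}
A_f^0=\bigoplus_{a\ge0}\ell^a\,\Pi_f^{2a}(-a)
\end{equation}
is orthogonal for $\delta_f$. On its $a$-th summand, $\varepsilon_{2a}\delta_f$ is a polarization, for a sign $\varepsilon_{2a}=\pm1$ that depends only on $N$ and $a$. We will not need the values of these signs.

For a variety $B$ over $S$, proper base change identifies the hypercohomology of the pullback of $f_*\bbQ^H_\cX$ with $H^*(\cX\times_SB,\bbQ)$. The resulting mixed Hodge structure is Deligne's \cite{Sai00}.

\begin{defi}
Let $M$ be a simple Hodge module on $S$. Its \emph{Lefschetz multiplicity} $p_k(f,M)$ is the number of simple summands of $\Pi_f^k$ that are Tate twists of $M$.
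\end{defi}

Since $\Pi_f^k$ has weight $N-k$, at most one twist of $M$ occurs in it. In particular, $p_k(f,M)=0$ unless $N-k$ has the parity of the weight of $M$. By \eqref{eqdecomposition}, the Lefschetz multiplicities determine $f_*\bbQ^H_\cX$ up to isomorphism.

\subsection{Relative correspondences}\label{seccorrespondences}

Let $f$ and $g$ be two morphisms as in Subsection~\ref{secdecomposition}, with the same $S$ and $N$. Put
\[
Z=\cX\times_S\cY,\qquad\Corr^j(\cX,\cY)=\CH_{N-j}(Z)_\bbQ .
\]
These groups carry a composition, and $\gamma\in\Corr^j(\cX,\cY)$ induces a morphism $f_*\bbQ\to g_*\bbQ(j)[2j]$, compatibly with composition \cite{CH00}. This morphism lifts to $D^b\MHM(S)$; see \cite{MSS09}. We obtain morphisms of Hodge modules
\[
\gamma:A_f^i\to A_g^{i+2j}(j).
\]
Identities between them can be checked on the underlying perverse sheaves.

The transpose $\gamma^t$ is adjoint to $\gamma$ for $\delta_f$ and $\delta_g$. Indeed, let $\pi:Z\to S$ be the projection. Under Poincar\'e duality, the action of $\gamma$ corresponds to the pairing
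\[
f_*\bbQ\otimes g_*\bbQ\simeq\pi_*\bbQ_Z\xrightarrow{\ \gamma\ }\pi_*\bbD_Z[2j-2N]\longrightarrow\bbD_S[2j-2N],
\]
and this description is symmetric in $\cX$ and $\cY$. No Koszul signs appear, since $\gamma$ has even degree.

For $K\in\Perf(\cX\times\cY)$ supported on $Z$, the localized Chern character defines the Mukai vector
\[
v(K)=\sqrt{\td(\cX\times\cY)}\cdot\ch_Z(K)\cap[\cX\times\cY]\ \in\ \bigoplus_j\Corr^j(\cX,\cY).
\]
By Riemann--Roch with supports \cite[Chapter~18]{Ful98}, $v$ sends convolution to composition and $\cO_\Delta$ to $[\Delta]$; compare \cite[Section~2]{MSY23}.

\section{Lefschetz multiplicities of Fourier--Mukai partners}

In this section, $f$ and $g$ are partners over $S$ with kernel $P$. The first subsection shows that $v(P)$ is an isometry between the periodized direct images. The second takes the signature of this isometry one simple Hodge module at a time.

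\subsection{The relative Mukai isometry}

Write $u=v(P)=\sum_ju_j$ with $u_j\in\Corr^j(\cX,\cY)$, and put $u^\dagger=\sum_j(-1)^ju_j^t$.

\begin{lemma}\label{leminverse}
The correspondences $u$ and $u^\dagger$ are inverse to each other.
\end{lemma}

\begin{proof}
Let $c_\cX$ and $c_\cY$ be the first Chern classes of the tangent bundles, regarded as nilpotent self-correspondences. Let $\sigma$ multiply a class of codimension $m$ in $\cX\times\cY$ by $(-1)^m$. Then $\sigma(\ch_ZP)=\ch_Z(P^\vee)$ and $\sigma(\td)=e^{-c_1}\td$. Since $u_j$ has codimension $N+j$, we get
\[
v(P^\vee[N])=e^{(c_\cX+c_\cY)/2}\sum_j(-1)^ju_j .
\]
Applying $v$ to the two inverse kernels \eqref{eqadjoints} shows that $u$ is invertible and that
\[
u^{-1}=e^{-c_\cX/2}\circ u^\dagger\circ e^{c_\cY/2}=e^{c_\cX/2}\circ u^\dagger\circ e^{-c_\cY/2}.
\]
The second equality gives $e^{c_\cX}\circ u^\dagger=u^\dagger\circ e^{c_\cY}$. The binomial series expresses $e^{c_\cX/2}$ and $e^{c_\cY/2}$ as the same polynomial in $e^{c_\cX}$ and $e^{c_\cY}$, respectively. Hence $e^{c_\cX/2}\circ u^\dagger=u^\dagger\circ e^{c_\cY/2}$, and $u^{-1}=u^\dagger$.
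\end{proof}

Consider the Hodge modules
\[
A_f^+=\bigoplus_iA_f^{2i}(i),\qquad A_f^-=\bigoplus_iA_f^{2i+1}(i),
\]
of weights $N$ and $N+1$. Let $\mu_f$ be the pairing on the perverse sheaf underlying $A_f^+$ which equals $(-1)^i\delta_f$ on $A_f^{2i}\otimes A_f^{-2i}$ and vanishes on the other pairs of summands.

\begin{prop}\label{propisometry}
The correspondence $u$ induces isomorphisms of Hodge modules $A_f^\pm\simeq A_g^\pm$, and $\mu_g\circ(u\otimes u)=\mu_f$.
\end{prop}

\begin{proof}
Each $u_j$ maps $A_f^\pm$ to $A_g^\pm$, so the first claim follows from Lemma~\ref{leminverse}. On $A_f^{2i}\otimes A_g^{-2i-2j}$ we have
\[
\mu_g\circ(u_j\otimes\id)=(-1)^{i+j}\delta_f\circ(\id\otimes u_j^t)=\mu_f\circ\bigl(\id\otimes(-1)^ju_j^t\bigr).
\]
Thus $u^\dagger$ is adjoint to $u$. Since $u^\dagger\circ u=\id$, the second claim follows.
\end{proof}

\subsection{The signature on a multiplicity space}

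\begin{theorem}\label{thmmultiplicities}
For every simple Hodge module $M$ on $S$,
\begin{align}
\sum_k(k+1)\,p_k(f,M)&=\sum_k(k+1)\,p_k(g,M),\label{eqtotal}\\
\sum_{k\text{ even}}\varepsilon_k\,p_k(f,M)&=\sum_{k\text{ even}}\varepsilon_k\,p_k(g,M).\label{eqsignature}
\end{align}
\end{theorem}

\begin{proof}
After a Tate twist, $M$ has weight $N$ or $N+1$. The left side of \eqref{eqtotal} is then the multiplicity of $M$ in $A_f^+$ or $A_f^-$, so \eqref{eqtotal} follows from Proposition~\ref{propisometry}. In weight $N+1$ both sides of \eqref{eqsignature} vanish.

Suppose that $M$ has weight $N$, and fix a polarization $q$ of $M$. For an endomorphism $e$ of the underlying perverse sheaf, let $\tr(e)$ be its trace on the fiber of the local system defining $M$ at a general point of the support.

Let $R$ be a Hodge module of weight $N$, with a pairing $r:R\otimes R\to\bbD_S$ on its perverse sheaf. Since $q$ is perfect, a morphism of Hodge modules $\alpha:M\to R$ determines an endomorphism $e_\alpha$ by
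\[
r\circ(\alpha\otimes\alpha)=q\circ(\id\otimes e_\alpha).
\]
The function $\alpha\mapsto\tr(e_\alpha)$ is a quadratic form on the finite-dimensional $\bbQ$-vector space $\Hom(M,R)$. Denote its signature by $\sig_M(R,r)$. This number is invariant under isometric isomorphisms of Hodge modules and additive in orthogonal sums. We compute it in two cases.

First suppose that $R=R'\oplus R''$ and that $r$ vanishes on $R'\otimes R'$ and on $R''\otimes R''$. The automorphism $\id\oplus(-\id)$ changes the sign of $r$, so $\sig_M(R,r)=0$.

Next suppose that $r$ is a polarization. A nonzero $\alpha$ is injective, so $r\circ(\alpha\otimes\alpha)$ is a second polarization of $M$. On a general fiber, $e_\alpha$ compares two positive definite Hodge metrics, and therefore has positive eigenvalues. Hence $\sig_M(R,r)=\dim_\bbQ\Hom(M,R)$.

Now $A_f^+$ is the $\mu_f$-orthogonal sum of $A_f^0$ and of
\[
\bigoplus_{i>0}A_f^{2i}(i)\oplus\bigoplus_{i<0}A_f^{2i}(i).
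\]
The latter falls under the first case. Applying the second case to the summands of \eqref{eqmiddle} gives
\[
\sig_M(A_f^+,\mu_f)=\dim_\bbQ\End(M)\cdot\sum_{k\text{ even}}\varepsilon_k\,p_k(f,M).
\]
The same formula holds for $g$, with the same signs. By Proposition~\ref{propisometry} the two signatures agree.
\end{proof}

\begin{corollary}\label{corshort}
Let $M$ be a simple Hodge module on $S$. Then $p_k(f,M)=p_k(g,M)$ for all $k$ in each of the following cases:
\begin{enumerate}
\item $p_k(f,M)=p_k(g,M)$ for all $k\ge3$;
\item $p_k(f,M)=0$ for all $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only indices $k$ of one parity occur for $M$.

(1) Put $\Delta_k=p_k(f,M)-p_k(g,M)$. In the odd case, \eqref{eqtotal} reads $2\Delta_1=0$. In the even case, the two identities read $\Delta_0+3\Delta_2=0$ and $\Delta_0=\pm\Delta_2$. They force $\Delta_0=\Delta_2=0$.

(2) In the odd case all multiplicities vanish by \eqref{eqtotal}. In the even case,
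\[
\sum_k(k+1)\,p_k(g,M)=p_0(f,M)=\Bigl|\sum_k\varepsilon_k\,p_k(g,M)\Bigr|\le\sum_kp_k(g,M).
\]
Hence $p_k(g,M)=0$ for $k\ge1$, and $p_0(g,M)=p_0(f,M)$.
\end{proof}

\section{Mixed Hodge structures in families}

To apply Corollary~\ref{corshort} we need to bound the indices $k$ that occur. The first subsection uses the dimension of the fibers. The second uses vanishing cycles, and its bound does not involve the dimension of the fibers.

\subsection{Fibers of dimension at most three}

\begin{proof}[Proof of Theorem~\ref{thmthree}]
Let $N=\dim\cX$ and suppose that $p_k(f,M)\ne0$. Let $T$ be the support of $M$, let $t\in T$ be general, and put $e=\dim f^{-1}(t)$. By \eqref{eqdecomposition}, a twist of $M[-k-N]$ is a summand of $f_*\bbQ^H_\cX$. The stalk of $M$ at $t$ is nonzero in degree $-\dim T$. So $H^{N+k-\dim T}(f^{-1}(t),\bbQ)\ne0$, which gives $N+k-\dim T\le2e$, that is,
\[
k\le e-(N-\dim T-e).
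\]
We have $\dim T+e\le\dim f^{-1}(T)\le N$, and the second inequality is strict unless $T=S$. Therefore $k\le3$, and $k=3$ forces $T=S$ and $N-\dim S=3$.

It follows that $\Pi_f^k=0$ for $k\ge4$, and that $\Pi_f^3=0$ unless $N-\dim S=3$. In that case all summands of $\Pi_f^3$ have full support, so $\Pi_f^3$ is determined by its restriction to a dense open set. There it is the constant Hodge module of rank one, because the general fiber is connected. The same description applies to $g$. Thus $\Pi_f^k\simeq\Pi_g^k$ for $k\ge3$.

By Corollary~\ref{corshort}(1) all Lefschetz multiplicities agree, so $f_*\bbQ^H_\cX\simeq g_*\bbQ^H_\cY$. The last assertion follows by proper base change.
\end{proof}

\subsection{Contact loci and specialization}

We call a Hodge module on a smooth connected variety $S$ \emph{smooth} if its perverse sheaf is a shifted local system on all of $S$. Smooth Hodge modules correspond to polarizable variations of Hodge structure on $S$.

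\begin{prop}\label{propcontact}
Let $f:\cX\to S$ be a regular family, and let $M$ be a simple Hodge module on $S$ which is not smooth. Then $p_k(f,M)=0$ for $k>c(f)$.
\end{prop}

\begin{proof}
We work with perverse sheaves, and normalize vanishing cycles $\phi$ to be perverse exact. For the microlocal facts used here, see \cite[Chapters~8--10]{KS90}.

Since $M$ is not smooth, its characteristic cycle contains, with positive multiplicity, the conormal bundle of a stratum $T$ of positive codimension. Take a general point $(s,\xi)$ of this conormal bundle; then $\xi\ne0$. Choose a holomorphic function $h$ near $s$ such that $h(s)=0$, $dh_s=\xi$, and $h|_T$ has a nondegenerate critical point at $s$. Near $s$, the perverse sheaf $\phi_hM$ is supported at $s$, and its dimension is the multiplicity above. Thus $\mathcal H^0(\phi_hM)_s\ne0$.

Let $N=\dim\cX$ and suppose that $p_k(f,M)\ne0$. Then $M[-k]$ is a summand of $f_*\bbQ[N]$. Vanishing cycles commute with proper pushforward, so
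\[
0\ne\mathcal H^k\bigl(\phi_hf_*\bbQ[N]\bigr)_s=\mathbb H^k(X_s,\mathcal V|_{X_s}),
\qquad\mathcal V=\phi_{h\circ f}\,\bbQ_\cX[N].
\]
Since $\cX$ is smooth, $\mathcal V$ is perverse and supported on the critical locus of $h\circ f$. This locus meets $X_s$ in $C_f(\xi)$. Consequently the constructible sheaf $\mathcal H^{-j}(\mathcal V)|_{X_s}$ has support of dimension at most $\min(j,c(f))$.

If $H^m(X_s,\mathcal H^{-j}\mathcal V)\ne0$, it follows that $m\le2\min(j,c(f))\le j+c(f)$. The hypercohomology spectral sequence now gives $k\le c(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmspecialization}]
(1) Let $M$ be simple and not smooth. If $c(f)\le0$, Proposition~\ref{propcontact} puts $M$ in case (2) of Corollary~\ref{corshort}. If $c(f),c(g)\le2$, it puts $M$ in case (1). Either way, $p_k(f,M)=p_k(g,M)$ for all $k$.

So the summands of \eqref{eqdecomposition} that are not smooth form the same complex $K$ for $f$ and for $g$. Let $U$ and $V$ be the sums of the smooth summands. Taking stalks gives
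\[
h^{a,b}_n(X_s)-h^{a,b}_n(Y_s)=h^{a,b}(\mathcal H^nU_s)-h^{a,b}(\mathcal H^nV_s).
\]
The right side is constant, because the Hodge numbers of a variation on a connected base are constant.

(2) For $d\le3$ this is Theorem~\ref{thmthree}, so let $d=4$. It remains to compare the multiplicities of a smooth simple $M$. As $M$ has full support, they can be computed on a dense open set $S^\circ$ over which $f$ and $g$ are smooth. On $S^\circ$, the modules $\Pi_f^k$ vanish for $k\ge5$, while $\Pi_f^4$ and $\Pi_f^3$ correspond to the variations $\bbQ$ and $R^1f_*\bbQ$. The same holds for $g$.

The generic fibers of $f$ and $g$ are Fourier--Mukai partners over $\bbC(S)$. By the Popa--Schnell theorem over an arbitrary field \cite[Appendix~A]{Hon18}, their Picard varieties are isogenous over $\bbC(S)$. After shrinking $S^\circ$, an isogeny gives an isomorphism of variations $R^1f_*\bbQ\simeq R^1g_*\bbQ$. Hence $p_k(f,M)=p_k(g,M)$ for $k\ge3$, and Corollary~\ref{corshort}(1) finishes the proof.
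\end{proof}

\section{Deformations of Fourier--Mukai partners}

In this section we show that a partner satisfying \eqref{eqrigid} follows a regular smoothing of $X$. The first subsection constructs infinitesimal deformations of the partner and of the equivalence. The second passes to an algebraic family.

\subsection{Infinitesimal deformations}

\begin{prop}\label{propinfinitesimal}
Let $A'\to A$ be a surjection of Artinian local $\bbC$-algebras with residue field $\bbC$ and one-dimensional kernel $\bbC\epsilon$. Let $X'$ be flat and projective over $A'$, with restriction $X_A$ to $A$. Let $Y_A$ be flat and projective over $A$, with closed fiber $Y$ satisfying \eqref{eqrigid}. Then every $A$-linear equivalence $\Psi:\QCoh(Y_A)\to\QCoh(X_A)$ extends to an $A'$-linear equivalence $\QCoh(Y')\to\QCoh(X')$, for some flat projective deformation $Y'$ of $Y_A$.
\end{prop}

\begin{proof}
\emph{Step 1: local rings of functions.}
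For an affine open $j_U:U\hookrightarrow Y_A$, put $Q_U=\Psi(j_{U*}\cO_U)$. This complex is bounded, since boundedness is detected by a compact generator. For affine opens $V\subset U$, adjunction gives
\[
\RHom(Q_U,Q_V)=\cO_{Y_A}(V),
\]
concentrated in degree zero. Let $r_{UV}$ be the morphism corresponding to $1$. The same formula holds on the closed fiber.

The obstruction to lifting $Q_U$ to $\QCoh(X')$ lies in the group $\Ext^2(Q_U,Q_U\otimes_A\bbC)$; see \cite[Section~16.2]{Lur18}. This group is zero, so we can choose lifts $Q'_U$. Tensoring $Q'_V$ with $0\to\bbC\epsilon\to A'\to A\to0$ shows that $\RHom(Q'_U,Q'_V)$ is concentrated in degree zero for $V\subset U$, and gives an exact sequence
\begin{equation}\label{eqextension}
0\to\epsilon\,\cO_Y(V)\to\Hom(Q'_U,Q'_V)\to\cO_{Y_A}(V)\to0.
\end{equation}
By the local criterion for flatness, $R_U=\End(Q'_U)$ is a flat associative deformation of $\cO_{Y_A}(U)$ over $A'$.

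Choose lifts $r'_{UV}$ of the $r_{UV}$. By \eqref{eqextension}, composition with $r'_{UV}$ is a bijection $R_V\to\Hom(Q'_U,Q'_V)$. The rule $\rho_{UV}(a)\,r'_{UV}=r'_{UV}\,a$ therefore defines homomorphisms of $A'$-algebras $\rho_{UV}:R_U\to R_V$ lifting the restriction maps.

\emph{Step 2: commutativity.}
Commutators in $R_U$ lie in $\epsilon\,\cO_Y(U)$, which is killed by the maximal ideal of $A'$. Hence $[a,b]=\epsilon\{\bar a,\bar b\}$ depends only on the images $\bar a,\bar b\in\cO_Y(U)$, and $\{-,-\}$ is an alternating biderivation. The maps $\rho_{UV}$ show that these biderivations are compatible with restriction. They define an element of $\Hom(\Omega_Y^2,\cO_Y)=0$. So every $R_U$ is commutative.

Two lifts of $r_{UV}$ differ by a unit of $R_V$. It follows that the $\rho_{UV}$ do not depend on the lifts and are transitive. By \eqref{eqextension}, $U\mapsto R_U$ is a sheaf on the basis of affine opens. It defines a flat deformation $Y'$ of $Y_A$. Since $H^2(Y,\cO_Y)=0$, an ample line bundle lifts, and $Y'$ is projective.

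\emph{Step 3: gluing.}
Fix a finite affine cover of $Y$, with intersections $U_I$ indexed by the poset of nonempty subsets $I$ of the index set. For $I\subset J\subset K$, write
\[
r'_{JK}\,r'_{IJ}=(1+\epsilon\,c_{IJK})\,r'_{IK},\qquad c_{IJK}\in\cO_Y(U_K).
\]
Associativity says that $c$ is a $2$-cocycle in the complex computing $\operatorname{holim}_I\cO_Y(U_I)=R\Gamma(Y,\cO_Y)$. It is a coboundary by \eqref{eqrigid}. After multiplying the $r'_{IJ}$ by units, we may assume that $c=0$.

Consider the dg category with objects $Q'_I$ in which we keep the morphisms from $Q'_I$ to $Q'_J$ only for $I\subset J$. Its morphism complexes have cohomology only in degree zero, so it is quasi-equivalent to its homotopy category. Thus the maps $r'_{IJ}$ and the actions of the rings $R_I$ form a homotopy coherent diagram. We can define
\[
\Psi'(F)=\operatorname{holim}_I\ \Gamma(U_I,F)\otimes_{R_I}Q'_I,\qquad F\in\QCoh(Y').
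\]
The limit is finite, so $\Psi'$ is continuous and $A'$-linear. By \v Cech descent, its base change to $A$ is $\Psi$.

Write $i$ for the inclusions of $X_A$ and $Y_A$. The functors $\Psi'$ and $\Psi$ are compatible with $i^*$ and $i_*$. By adjunction, $\Psi'$ is an isomorphism on $\RHom(G,i_*F)$ for all $G$ and $F$. Every complex on $Y'$ or $X'$ is an extension of two complexes in the image of $i_*$. Hence $\Psi'$ is fully faithful and essentially surjective.
\end{proof}

\subsection{Algebraization}

\begin{lemma}\label{lemopen}
Let $\cX\to S$ be a regular family and let $\cY\to S$ be flat and projective. Let $\Psi:\QCoh(\cY)\to\QCoh(\cX)$ be given by a kernel in $\Coh(\cX\times_S\cY)$. If $\Psi$ induces an equivalence on the fibers over $s$, then it is an equivalence over a neighborhood of $s$.
\end{lemma}

\begin{proof}
We may assume that $S$ is affine. Let $G$ and $H$ be compact generators on $\cY$ and $\cX$. The complex $\Psi G$ is bounded coherent, hence perfect because $\cX$ is smooth. The map $\RHom(G,G)\to\RHom(\Psi G,\Psi G)$ of perfect complexes on $S$ is an isomorphism at $s$. After shrinking $S$ it is an isomorphism, and $\Psi$ is fully faithful.

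Let $\Psi^R$ be the right adjoint. By \eqref{eqcohcriterion}, $\Psi^RH$ lies in $\Coh(\cY)$. So the cone $C$ of $\Psi\Psi^RH\to H$ is bounded above with coherent cohomology. Full faithfulness gives $\RHom(\Psi G,C)=0$. The restriction of $\Psi G$ generates $\QCoh(X_s)$, so $C$ restricts to zero on $X_s$. By Nakayama's lemma and properness, $C$ vanishes over $\cO_{S,s}$.

Over $\cO_{S,s}$, the compact object $H$ therefore lies in the thick subcategory generated by $\Psi G$. This involves finitely many cones and retracts, so it remains true over a neighborhood of $s$. There $\Psi$ is essentially surjective.
\end{proof}

\begin{theorem}\label{thmdeformation}
Let $\cX\to S$ be a regular family, and let $Y$ be a projective Fourier--Mukai partner of a fiber $X_s$ satisfying \eqref{eqrigid}. After replacing $(S,s)$ by an \'etale neighborhood, there is a regular family $\cY\to S$ with $Y_s\simeq Y$ and an $S$-linear equivalence $\Perf(\cY)\simeq\Perf(\cX)$.
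\end{theorem}

\begin{proof}
Let $A_m=\cO_{S,s}/\mathfrak m^{m+1}$. Proposition~\ref{propinfinitesimal} gives compatible flat deformations $Y_m$ over $A_m$ and compatible kernels $P_m$ on $\cX_{A_m}\times_{A_m}Y_m$. The kernel $P_0$ is bounded coherent by Subsection~\ref{seckernels}, so each $P_m$ is perfect relative to $A_m$.

An ample line bundle on $Y$ lifts to all orders. The $Y_m$ therefore algebraize to a flat projective scheme over $\widehat\cO_{S,s}$. The $P_m$ algebraize to a relatively perfect complex, by Grothendieck existence for complexes \cite[Section~3.6]{Lie06}. Flat projective schemes and relatively perfect complexes descend to finitely generated subalgebras \cite[Section~2.2]{Lie06}. Artin approximation \cite{Art69} then gives, over a connected affine \'etale neighborhood of $s$, a flat projective $\cY$ and a bounded coherent kernel restricting to $(Y,P_0)$. By Lemma~\ref{lemopen}, this kernel is an equivalence after shrinking.

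By \eqref{eqcohcriterion}, the equivalence identifies $\Coh(\cY)$ with $\Coh(\cX)$. Since $\Coh(\cX)=\Perf(\cX)$, we get $\Coh(\cY)=\Perf(\cY)$, so $\cY$ is smooth. The fibers of $\cY$ are connected, because their categories of perfect complexes are indecomposable. Thus $\cY\to S$ is a regular family.
\end{proof}

\section{Hodge numbers of Fourier--Mukai partners}

We now combine Sections~4 and~5 to prove Theorem~\ref{thmmain}. We then apply the results on families to partners from homological projective duality, and to smooth varieties with a pluricanonical fibration. The last subsection describes the limits of the method.

\subsection{Regularly smoothable varieties}\label{secmainproof}

\begin{lemma}\label{lemzeros}
Let $E$ be a globally generated vector bundle on a smooth connected projective variety $Z$. Let $X$ be the zero scheme of a regular section of $E$, and suppose that $X$ is reduced and connected. Then $X$ is a fiber of a regular family $f$. If $E$ is ample, one can take $c(f)\le0$.
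\end{lemma}

\begin{proof}
The universal zero scheme in $Z\times H^0(Z,E)$ is a vector bundle over $Z$, hence is smooth and connected. Let $S\subset H^0(Z,E)$ be a small open neighborhood of the given section. Over $S$ the fibers have the expected dimension, so the family is flat. They are connected by semicontinuity of $h^0(\cO)$.

Suppose that $x\in C_f(\xi)$. Every section vanishing at $x$ is in the image of $df_x$, and so is killed by $\xi$. Therefore $\xi=\lambda\circ\mathrm{ev}_x$ for some nonzero $\lambda\in E_x^*$. If $E$ is ample, the morphism $(x,[\lambda])\mapsto[\lambda\circ\mathrm{ev}_x]$ from the bundle of lines in $E^*$ to projective space is finite. So only finitely many $x$ are possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Choose a regular family $f:\cX\to S$ with $X=X_s$. In case (c), take the one from Lemma~\ref{lemzeros}. By Theorem~\ref{thmdeformation}, after an \'etale base change there is a regular family $g:\cY\to S$ with $Y_s=Y$ and an $S$-linear equivalence. For general $t$, the fibers $X_t$ and $Y_t$ are smooth Fourier--Mukai partners.

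In case (a), Theorem~\ref{thmthree} gives all the assertions. In case (c) we have $c(f)\le0$, since an \'etale base change does not enlarge contact loci. In case (b), the dimension of the singular locus of a fiber is upper semicontinuous, so $c(f),c(g)\le2$ after shrinking $S$. In these two cases Theorem~\ref{thmspecialization} gives the equality of differences and assertion (1).

For (2), the vanishing of $H^1(X,\cO_X)$ lets a trivialization of $\omega_X$ extend to a trivialization of $\omega_{\cX/S}$ over a neighborhood of $s$. So $X_t$ is a smooth fivefold with trivial canonical bundle. By \cite[Theorem~2]{Abu26a}, all its smooth projective partners have the same Hodge numbers. The differences therefore vanish.
\end{proof}

\subsection{Homological projective duality}

In these examples the equivalences come in families, so \eqref{eqrigid} is not needed.

Let $W$ be a vector space of dimension seven, and let $\mathrm{Pf}\subset\bbP(\Lambda^2W^*)$ be the variety of forms of rank at most four. Its singular locus is $\Gr(2,W^*)$. For a seven-dimensional subspace $L\subset\Lambda^2W^*$, put
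\[
X_L=\Gr(2,W)\cap\bbP(L^\perp),\qquad Y_L=\mathrm{Pf}\cap\bbP(L).
\]
Let $S$ be the open set of those $L$ for which both schemes have dimension three and $\bbP(L)$ misses $\Gr(2,W^*)$. Kuznetsov \cite{Kuz06} proved that $X_L$ and $Y_L$ are derived equivalent for all $L\in S$.

\begin{corollary}\label{corPfaffian}
For every $L\in S$ and every $n$, the mixed Hodge structures $H^n(X_L,\bbQ)$ and $H^n(Y_L,\bbQ)$ are isomorphic.
\end{corollary}

\begin{proof}
The total spaces of the two families over $S$ are open subsets of Grassmann bundles over $\Gr(2,W)$ and over the smooth locus of $\mathrm{Pf}$. So they are smooth and connected. The fibers are three-dimensional and the general ones are connected, so both families are regular.

Kuznetsov's equivalences are obtained by base change from a single kernel on the universal families of linear sections \cite[Section~6]{Kuz07}. By Lemma~\ref{lemopen}, this kernel is an equivalence over $S$. Now apply Theorem~\ref{thmthree}.
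\end{proof}

\begin{example}
Let $Z\subset\bbP(W)$ be either $\Gr(2,5)\subset\bbP^9$ or the spinor tenfold in $\bbP^{15}$. For $\gamma\in\mathrm{GL}(W)$, put $X_\gamma=Z\cap\gamma Z$, and let $Y_\gamma$ be the intersection of the projective duals of $Z$ and $\gamma Z$. Let $S$ be the open set where both have the expected dimension, which is three or five. The total spaces are open in fiber bundles over the squares of $Z$ and of its dual, and both families are regular. The nonlinear duality theorem of Kuznetsov--Perry \cite{KP21}, which is formulated over a base, gives an $S$-linear equivalence between them.

For the threefolds, Theorem~\ref{thmthree} shows that $X_\gamma$ and $Y_\gamma$ have isomorphic mixed Hodge structures for all $\gamma\in S$.

For the fivefolds we check that $c(f)\le0$. Suppose that $[\gamma w]\in C_f(\xi)$, with $[w]\in Z$. Then $\xi$ kills every $\eta\in\End(W)$ with $\eta w=0$. So $\xi(\eta)=\lambda(\eta w)$ for some $\lambda\in W^*$, and $\xi$ determines $[w]$. The smooth fibers have trivial canonical bundle. By Theorem~\ref{thmspecialization} and \cite[Theorem~2]{Abu26a}, $X_\gamma$ and $Y_\gamma$ have the same mixed Hodge numbers for all $\gamma\in S$.
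\end{example}

\subsection{Smooth varieties with a pluricanonical fibration}

\begin{corollary}\label{corIitaka}
Let $X$ and $Y$ be smooth connected projective Fourier--Mukai partners of any dimension. Suppose that $\omega_X$ or $\omega_X^{-1}$ is semiample. Then the same holds for $Y$. If the two associated fibrations have no fiber of dimension greater than three, then $H^n(X,\bbQ)\simeq H^n(Y,\bbQ)$ as Hodge structures for every $n$.
\end{corollary}

\begin{proof}
We recall why the kernel $P$ is supported on a fiber product; compare \cite{Tod06}. Since equivalences commute with Serre functors, $\dim X=\dim Y$ and $P\otimes\omega_X^m\simeq P\otimes\omega_Y^m$ for all integers $m$. Since $P$ is invertible under convolution, multiplication by sections gives isomorphisms
\[
H^0(X,\omega_X^m)\simeq\Hom(P,P\otimes\omega_X^m)\simeq\Hom(P,P\otimes\omega_Y^m)\simeq H^0(Y,\omega_Y^m).
\]
Let $(x,y)$ lie in the support of $P$. The derived fiber of $P$ there is nonzero, so a section vanishes at $x$ exactly when the corresponding section vanishes at $y$.

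The support surjects onto both factors. So if $\omega_X^m$ is globally generated, then so is $\omega_Y^m$. The two resulting morphisms have the same image $S$, and $P$ is supported on $X\times_SY$. For sufficiently divisible $m$ of the appropriate sign, they are the fibrations in the statement and have connected fibers. Apply Theorem~\ref{thmthree} with $B=S$.
\end{proof}

\subsection{Limits of the method}\label{seclimits}

Theorem~\ref{thmmultiplicities} does not distinguish one Lefschetz string of length four from two strings of length two. This is why we need $c(f),c(g)\le2$. The same ambiguity occurs when $S$ is a point: on a smooth sixfold, the two identities do not separate a Hodge structure in $H^3$ from two copies of its Tate twist in the primitive part of $H^5$. Our results therefore leave the smooth conjecture open for general Calabi--Yau varieties of dimension six and higher.

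The decomposition theorem also requires smooth total spaces. We obtain nothing for singular partners that are not pulled back from such a pair of families.

\end{document}
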